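\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic,booktabs,parskip}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\calH}{\mathcal H}
\newcommand{\calU}{\mathcal U}
\newcommand{\calJ}{\mathcal J}
\newcommand{\calQ}{\mathcal Q}
\newcommand{\tO}{\widetilde O}
\newcommand{\opt}{\textsc{opt}}
\newcommand{\Agg}{\textsc{Aggregate}}
\newcommand{\Propose}{\textsc{Propose}}
\newcommand{\Refute}{\textsc{Refute}}
\newcommand{\Level}{\textsc{Level}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Keeping the Ratio: Private Clustering with Near-Optimal Error\\ from Any Approximation Algorithm}
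\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The best polynomial-time differentially private algorithms for Euclidean $k$-means and $k$-median are of two kinds. Some match the best non-private approximation ratio up to a factor $1+\alpha$, but their additive error contains a power of $k$ whose exponent blows up as $\alpha\to0$. The others have the optimal additive error $\tO(k\sqrt d)$, but lose a large constant in the ratio.

We show that this trade-off is essentially unnecessary. For every fixed $\alpha>0$, any polynomial-time $w$-approximation can be made $(\eps,\delta)$-private, in polynomial time, with ratio $(1+\alpha)w$ and additive error $\tO((k^{1+\alpha}+k\sqrt d)/\eps)$. This follows from a black-box reduction that applies to every objective that is a sum of bounded losses over a universe of polynomial size. In particular, every approximation algorithm for a maximum constraint satisfaction problem can be made private with almost the same ratio and an additive error almost linear in the number of variables.
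\end{abstract}

\section{Introduction}
Clustering is often run on data about people, and the centers it returns can reveal who is in that data. Differential privacy (DP) is the standard way to rule this out. A private clustering algorithm is judged by two numbers, its multiplicative approximation and its additive error. The first is forced by NP-hardness and the second by privacy.

Each of them is well understood on its own. Ghazi, Kumar and Manurangsi \cite{GKM20} showed that the ratio can be $w^*(1+\alpha)$, where $w^*$ is the best ratio achievable in polynomial time without privacy. Their additive error is $k^{O_\alpha(1)}+k\sqrt d$. Chaturvedi, Nguyen and Xu \cite{CNX21} showed that the additive error can be $k\sqrt d$, which is optimal \cite{PTU24}, if one accepts a large constant ratio. Dupr\'e la Tour, Henzinger and Saulpic \cite{DHS24} derived both results from one greedy algorithm, but their main theorem still offers them as alternatives. This leaves the following question.

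\begin{center}
\fbox{\parbox{0.8\textwidth}{\centering Can a private polynomial-time algorithm have the best approximation ratio\\ and the best additive error at the same time?}}
\end{center}

We show that it can, up to a factor $k^\alpha$ in the error that disappears in high dimension. Nobody knows $w^*$, or what an algorithm achieving it looks like. Our proof therefore treats the non-private algorithm as a black box, and for this reason it applies far beyond clustering.

\subsection{Our Results}
In $(k,z)$-clustering, we are given a multiset $P$ of at most $n$ points in the unit ball of $\R^d$. We seek a set $C$ of $k$ centers minimizing $\cost(P,C)=\sum_{p\in P}\dist(p,C)^z$, and we write $\opt$ for the minimum. The cases $z=1$ and $z=2$ are $k$-median and $k$-means.

\begin{theorem}\label{thm:main}
Fix $z\ge1$, $w\ge1$ and $\alpha>0$, and suppose that Euclidean $(k,z)$-clustering has a polynomial-time $w$-approximation. Then there is an $(\eps,\delta)$-DP algorithm, running in time $\poly(n,k,d,\log(1/\delta))$, that with probability at least $0.9$ outputs a set $C$ of $k$ centers with
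\[
\cost(P,C)\le(1+\alpha)\,w\cdot\opt+\frac{k^{1+\alpha}+k\sqrt d}{\eps}\,\polylog(n/\delta).
\]
\end{theorem}

For constant $\eps$ and inverse polynomial $\delta$, every constant-factor algorithm has additive error $\widetilde\Omega(k\sqrt d)$ \cite{PTU24}. Our error is thus optimal up to logarithms when $d\ge k^{2\alpha}$, and up to a further factor $k^\alpha$ in every dimension. Table~\ref{tab} gives the comparison with earlier work. For instance, the algorithms of \cite{BGH26} yield private ratios $11/3+\alpha$ for $k$-means and $1.72$ for $k$-median with this error, and any later improvement carries over.

\begin{table}[h]
\centering
\caption{Centralized $(\eps,\delta)$-DP clustering, omitting $1/\eps$ and logarithmic factors. In \cite{DHS24}, the exponent $O_\alpha(1)$ is of order $\log(1/\alpha)/\alpha^2$.}\label{tab}
\medskip
\begin{tabular}{llll}
\toprule
Approximation & Error & Time & \\
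\midrule
$1+\alpha$ & $k\sqrt d$ & exponential & \cite{MT07} with dimension reduction\\
$w^*(1+\alpha)$ & $k^{O_\alpha(1)}+k\sqrt d$ & polynomial & \cite{GKM20,DHS24}\\
$O(1)$ & $k\sqrt d$ & polynomial & \cite{CNX21,DHS24}\\
$w^*(1+\alpha)$ & $k^{1+\alpha}+k\sqrt d$ & polynomial & Theorem~\ref{thm:main}\\
\bottomrule
\end{tabular}
\end{table}

The reduction behind Theorem~\ref{thm:main} uses no geometry. In a \emph{decomposable problem}, records come from a universe of size $M$, there are at most $e^D$ solutions ($D\ge1$), and each solution assigns to each possible record an efficiently computable number in $[0,1]$. The objective is the sum of these numbers over the dataset $P$.

\begin{theorem}\label{thm:general}
Fix $w\ge1$ and $\alpha>0$. Any $w$-approximation for a decomposable minimization problem can be turned into an $(\eps,\delta)$-DP algorithm whose objective is, with probability at least $0.9$, at most
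\[
w\cdot\opt+\alpha|P|+\frac{D\,(MD)^{\alpha}}{\eps}\polylog(n/\delta).
\]
The running time and the number of calls to the approximation algorithm are $\poly(n,M,D,\log(1/\delta))$. The same holds for maximization with a ratio $w\le1$, the two error terms being subtracted.
\end{theorem}

The exponential mechanism has error $O(D/\eps)$ but takes time $e^D$. When $M=\poly(D)$, Theorem~\ref{thm:general} almost matches this error in polynomial time, apart from the term $\alpha|P|$. For many problems that term is absorbed by the ratio. Take a Max-CSP of fixed arity and alphabet on $V$ variables, where each record is a satisfiable constraint. Then $M=\poly(V)$, $D=O(V)$ and $\opt=\Omega(|P|)$. So \emph{every polynomial-time $w$-approximation for such a Max-CSP has a private polynomial-time version with ratio $w-\alpha$ and additive error $\tO(V^{1+\alpha}/\eps)$}.

Our results concern the centralized model with $\delta>0$. The exponents in the running time and in the polylogarithms depend on $\alpha$ and are very large.

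\subsection{Brief Overview}
Earlier algorithms that preserve the ratio release a synthetic dataset on which every solution has about the right cost. We ask for less: a synthetic dataset on which the given algorithm happens to return a solution that is good for $P$. We look for it with multiplicative weights, and need three ingredients.

First, we must learn something from a failure. Suppose the algorithm is run on samples from a distribution $Q$ and returns a solution that is bad for $P$. Either this solution distinguishes $Q$ from $P$, or the unknown optimal solution does. Section~\ref{sec:refute} computes a distinguisher in the second case too, from only $\tO(D)$ records. The comparison is with the optimum directly, so the factor $w$ is paid only once.

Second, this distinguisher comes from running an arbitrary algorithm on real records, so it is not private. Subsample-and-aggregate would release $q$ of its values at the price of \emph{multiplying} the number of records by $\sqrt q$. Section~\ref{sec:agg} gives an aggregation algorithm whose price is essentially to \emph{add} $q$ records.

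Third, we can afford only slightly more than $D$ values, whereas multiplicative weights needs all $M$. We therefore run it on a small random pool of points. When the pool is used up, Section~\ref{sec:rec} treats the whole computation so far as a new black box and aggregates it to draw a fresh pool. A constant number of such levels suffices.

\subsection{Privacy Model}
A dataset is a multiset of at most $n$ records, where the bound $n$ is public. Two distributions are \emph{$(\eps,\delta)$-close} if the probability of any event under either one is at most $e^\eps$ times its probability under the other, plus $\delta$. An algorithm is $(\eps,\delta)$-DP if adding or removing a record yields $(\eps,\delta)$-close output distributions. We assume $\eps\le1$ and $0<\delta\le1/2$.

A \emph{$p$-subsample} keeps each record independently with probability $p$. For a function $h$ and a distribution, multiset or sequence $Q$, we write $h(Q)$ for the \emph{average} of $h$ over $Q$. The notation $\tO$ hides polylogarithmic factors and dependence on fixed constants. A randomized approximation algorithm only needs to achieve its ratio with probability $1/2$; a guarantee in expectation gives this by repetition, with an arbitrarily small loss in the ratio. As usual, we assume exact real arithmetic.

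\section{General Building Blocks}\label{sec:blocks}
We start with the abstract problem that the rest of the paper solves, and then reduce clustering to it.

\begin{definition}
Let $X$ be a set of size $M$, and let $\calH$ be a class of at most $e^D$ functions $X\to[0,1]$, with $D\ge1$. A \emph{solver} is a randomized algorithm that maps each nonempty sequence $\mathbf x$ over $X$ to some $h\in\calH$. A function $h^*:X\to[0,1]$ is a \emph{benchmark} for the solver if, for every $\mathbf x$, the output satisfies $h(\mathbf x)\le h^*(\mathbf x)$ with probability at least $1/2$.
\end{definition}

For a $w$-approximation, one lets $\calH$ consist of the loss functions divided by $w$. The loss function of any fixed solution is then a benchmark. The benchmark is never given to our algorithms.

\begin{theorem}\label{thm:box}
Fix $\gamma,\kappa\in(0,1/2]$. There are a number $N=D(MD)^\kappa\polylog(n/\delta)$ and a $(1,\delta)$-DP algorithm, using $\poly(n,M,D,\log(1/\delta))$ time and calls to a solver, with the following property. For every benchmark $h^*$ and every dataset $P$ over $X$ with $|P|\ge N$, it outputs with probability at least $0.99$ some $h\in\calH$ with $h(P)\le h^*(P)+\gamma$.
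\end{theorem}

Theorem~\ref{thm:general} follows by subsampling. For Theorem~\ref{thm:main} we need two more steps.

\subsection{Reducing the dimension}
The first step is standard \cite{GKM20}: project the points at random, cluster the projection, and compute one private center per cluster in the original space.

\begin{lemma}\label{lem:dim}
It suffices to prove Theorem~\ref{thm:main} for $d=O(\log 2k)$, with success probability $0.95$.
\end{lemma}

\subsection{Reducing to bounded losses}
A term $\alpha|P|$ would be too large for clustering. To avoid it, we cut the space into rings around a private constant-factor solution, as in Chen's coreset \cite{Che09}, and weight each point by its cost in that solution. The total weight is then $O(\opt)+\tO(k/\eps)$. The rings can be discretized with $M=k^{O(1)}\log n$ points, and $D=\tO(k)$. The large power of $k$ now enters the error only through $M^\kappa$.

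\begin{lemma}\label{lem:rings}
Theorem~\ref{thm:box} implies Theorem~\ref{thm:main} for $d=O(\log 2k)$, with success probability $0.95$.
\end{lemma}

\section{The Aggregation Algorithm}\label{sec:agg}
\begin{definition}
A \emph{teacher} is a randomized algorithm that maps a dataset to a public output and a secret output. The secret output includes a \emph{vote} $f\in[0,1]^\Omega$ with $\|f\|_2^2\le q$, where the finite set $\Omega$ and the bound $q\ge1$ are given. The teacher is $(\eps,\delta)$-\emph{private} if its public output is $(\eps,\delta)$-DP.
\end{definition}

Nothing is assumed about how the vote depends on the data.

\begin{theorem}\label{thm:agg}
Fix an integer $s\ge1$ and $\lambda\in(0,1)$. There are $\Gamma=(\log(2nq|\Omega|/\delta)/\eps)^{O(1)}$, an integer $r\le\Gamma$, a rate $\pi\ge q^{-3/s}/\Gamma$, and an algorithm \Agg{} as follows. Given a dataset $P$ and a teacher, it uses $\poly(n,q,|\Omega|,\Gamma)$ time and calls to the teacher. It returns a vector $v\in[0,1]^\Omega$ and $r$ runs of the teacher with fresh coins, called the \emph{jury}. The input of each juror is obtained by deleting some records from a $\pi$-subsample of $P$.
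\begin{enumerate}
\item If the teacher is $(\eps/\Gamma,\delta/\Gamma)$-private, then $v$ and the public outputs of the jury are together $(\eps,\delta)$-DP.
\item With probability at least $1-\delta$, at most $\Gamma q$ records are deleted for each juror, and $v$ is within $\lambda$ of the average vote of the jury in every coordinate.
\end{enumerate}
\end{theorem}

By Parseval's identity, few records can strongly influence the expected vote on a subsample. We would like to delete them, repeat, and average over time. The difficulty is that a record can be influential only because another one is present, so that one record can start a cascade of deletions. We therefore forbid \emph{tuples} of records from appearing together. Forbidding a tuple that contains a record $i$ has no effect on the subsamples that avoid $i$.

We treat the records of $P$ as distinct objects. Let $L=O(q)$ be a power of two and let $R$ be about $q^{1/s}$; Appendix~\ref{app:agg} fixes all parameters. Put $p=1/R$ and $p'=1/(1+R^2)$. For $A\subseteq P$, let $\phi(A)$ be $q^{-1/2}$ times the expected vote on a $p'$-subsample of $A$. For $J\subseteq P$, define
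\[
\partial_J\phi(A)=\sum_{I\subseteq J}(-1)^{|I|}\phi(A\setminus I),\qquad \Theta_J(A)=R^{|J|/2}\,\partial_J\phi(A).
\]
Both vanish unless $J\subseteq A$. A \emph{tuple} is a set $J\subseteq P$ with $1\le|J|\le s$. At step $t$, the algorithm has a family $\calJ_t$ of \emph{forbidden} tuples, and cleans a set $A$ by
\[
\cl_t(A)=A\setminus\bigcup\{J\in\calJ_t: J\subseteq A\}.
\]
With $A$ a $p$-subsample of $P$, the \emph{load} of a tuple at step $t$, and over an interval $W$ of steps, is
\[
\ell_t(J)=\sum_{J'\supseteq J,\ |J'|\le s}\E\|\Theta_{J'}(\cl_t(A))\|^2,\qquad \ell_W(J)=\sum_{t\in W}\ell_t(J).
\]
A tuple $J$ is forbidden when a noisy test finds its load large compared to a threshold $\tau_{|J|}$. The thresholds decrease rapidly with the size. As a result, $J\cup\{i\}$ is forbidden long before $i$ can noticeably change the load of $J$.

\begin{algorithm}[h]
\caption{\Agg$(P,\text{teacher})$}
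\begin{algorithmic}[1]
\STATE $\calJ_1=\emptyset$
\FOR{$t=1,\dots,L$}
\STATE For each dyadic interval $W\subseteq[L]$ ending at $t$ and each tuple $J$, draw $y_{W,J}=\sqrt{1+\ell_W(J)/\tau_{|J|}}+\mathcal N(0,\sigma^2)$. These values are never released.
\STATE Obtain $\calJ_{t+1}$ from $\calJ_t$ by adding each $J$ for which one of these values is at least $3$.
\ENDFOR
\STATE Draw $y=L^{-1/2}\sum_{t=1}^L\E\,\phi(\cl_t(A))+\mathcal N(0,\sigma^2I)$. Let $v$ be $\sqrt{q/L}\cdot y$, clipped to $[0,1]^\Omega$.
\STATE For each of the $r$ jurors independently, draw a uniform $t\in[L]$, a $p$-subsample $A$ and a $p'$-subsample $A'$ of $P$, and run the teacher on $\cl_t(A)\cap A'$.
\end{algorithmic}
\end{algorithm}

\section{Preserving the Multiplicative Approximation via Refutation}\label{sec:refute}
We return to Theorem~\ref{thm:box}. By adding copies of one element to $X$, we may assume that
\begin{equation}\label{eq:pad}
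M\ge D\qquad\text{and}\qquad M\ge C_0\log_2^{C_0}(n/\delta),
\end{equation}
for a constant $C_0$ as large as we wish. It is then enough to prove the theorem with $N=DM^\kappa$, and every factor hidden in $\tO$ is smaller than any fixed positive power of $M$.

\begin{lemma}\label{lem:refute}
There are a data-independent random setup and two polynomial-time procedures as follows. The setup determines a class $\calU$ of functions $X\to[0,1]$ with $\ln|\calU|=\tO(D)$. Given a distribution $Q$ on $X$, $\Propose(Q)$ returns a candidate $h\in\calH$ and a table $E$. Given $E$ and a dataset $S$, $\Refute(E,S)$ returns some $u\in\calU$.

Fix a benchmark $h^*$. The setup succeeds with probability $1-1/M$. If it does, then for every $Q$ the pair $(h,E)$ has, with probability $1-1/M$, the following property: for every nonempty $S$, with probability $1-1/M$ over the coins of \Refute,
\begin{equation}\label{eq:refute}
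u(Q)-u(S)\ \ge\ h(Q)-h^*(S)-5\gamma.
\end{equation}
\end{lemma}

Thus, if $h$ is much worse than the benchmark on $S$, the function $u-h$ is noticeably larger on $Q$ than on $S$.

To find $u$, we replace the samples from $Q$ by records of $S$, one position at a time, while trying to keep the value reached by the solver from dropping. We cannot always succeed, since on samples from $S$ the solver does as well as the benchmark. Each obstruction is a threshold test that separates $Q$ from $S$.

\section{Low Additive Error via Recursion}\label{sec:rec}
Let $\kappa_0=\kappa/6$, and set
\[
T=\lceil\kappa_0\gamma^{-1}\ln M\rceil,\quad K=e^{\gamma T},\quad q_0=\lceil DK^4\rceil,\quad \lambda=\frac{\gamma\kappa_0}{24},\quad c=\Big\lfloor\frac2{\gamma\kappa_0}\Big\rfloor+1.
\]
Note that $M^{\kappa_0}\le K\le2M^{\kappa_0}$ and that $c$ is a constant. Every call to \Agg{} uses accuracy $\lambda$ and
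\[
\Omega=X\times[q_0],\qquad q=\lceil2q_0/\lambda\rceil,\qquad s=\lceil6c/\kappa_0\rceil.
\]
We view functions on $X$ as functions on $\Omega$, and distributions on $\Omega$ as distributions on $X$, through the first coordinate.

We define algorithms $\Level_0,\dots,\Level_c$. The public output of each is a list of candidates from $\calH$, and its secret output is a distribution on $X$ with full support. $\Level_0$ returns the empty list and the uniform distribution.

\begin{algorithm}[h]
\caption{$\Level_t(S)$, for $t\ge1$}\label{alg:level}
\begin{algorithmic}[1]
\STATE Draw independent uniform $\xi_\omega\in[0,1]$ for $\omega\in\Omega$. For $Q:X\to[0,1]$, let $Y(Q)=\{(x,a)\in\Omega:\xi_{x,a}\le Q(x)\}$.
\STATE Run \Agg{} on $S$ with teacher $\Level_{t-1}$. A run with secret output $Q$ votes the indicator of $Y(Q)$ if $|Y(Q)|\le2q_0$, and $0$ otherwise. Let $v$ be the result, and $Q_1,\dots,Q_r$ the secret outputs of the jury.
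\STATE Let the \emph{pool} $Y\subseteq\Omega$ consist of the $q$ largest coordinates of $v$.
\FOR{$j=1,\dots,T$}
\STATE Let $Q^j$ be the distribution on $Y$ proportional to $\exp(-\gamma\sum_{i<j}(v_i-h_i))$, and let $(h_j,E_j)=\Propose(Q^j)$.
\STATE Run \Agg{} on $S$ with teacher $\Refute(E_j,\cdot)$. It has no public output, and votes $u$ on $Y$ and $0$ elsewhere. Let $v_j$ be the result, and $\bar u_j:X\to[0,1]$ the average of the jury's functions $u$.
\ENDFOR
\STATE \textbf{Public output:} $h_1,\dots,h_T$, and the public outputs of the jury of line 2.
\STATE \textbf{Secret output:} the distribution proportional to $\bar Q\cdot\exp(-\gamma\sum_j(\bar u_j-h_j))$, where $\bar Q(x)$ is the $\lceil3\lambda r\rceil$-th largest of $Q_1(x),\dots,Q_r(x)$.
\end{algorithmic}
\end{algorithm}

The algorithm of Theorem~\ref{thm:box} runs $\Level_c(P)$, discards the secret output, and selects a candidate with the exponential mechanism. We measure progress by the cross-entropy
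\[
\Psi(Q)=\frac1{|P|}\sum_{x\in P}\ln\frac1{Q(x)}.
\]
It equals $\ln M$ at level $0$ and is never negative. Appendix~\ref{app:rec} shows that each level either finds a good candidate or lowers $\Psi$ by $\frac{\gamma\kappa_0}2\ln M$. This cannot happen $c$ times.

\section{Conclusion}
In the centralized model, the best polynomial-time ratio for clustering is compatible with an almost optimal additive error, and the reason is a general property of approximation algorithms. We did not remove the factor $k^\alpha$ in low dimension. It would be interesting to do so, and to find a version of the reduction for pure differential privacy.

\appendix
\section{Extended Introduction}
\subsection{Earlier work and its limits}
\textbf{Clustering.} The algorithms that preserve the ratio \cite{GKM20,Ngu20,DHS24} move the points to a private set of representatives, at a total cost that is a small fraction of $\opt$, and release noisy weights. Even after dimension reduction this takes $k^{O_\alpha(1)}$ representatives, and each contributes noise. The algorithms with error $k\sqrt d$ \cite{CNX21,DHS24} privatize a specific greedy procedure and inherit its ratio. Private coresets face cryptographic barriers in some regimes \cite{GGK26}. These do not concern us, since we never release a coreset.

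\textbf{Black-box reductions.} Neel, Roth and Wu \cite{NRW19} privatize exact optimization oracles by perturbing the objective, with an error polynomial in the size of a separator set. Blocki et al.\ \cite{BGMZ22} privatize approximations of a numerical value whose accuracy can be tuned. We need to output a solution, and have only a fixed ratio. Private Max-CSP is studied in \cite{DLM26}.

\textbf{Origins of the techniques.} Theorem~\ref{thm:agg} belongs to the line of work on privately evaluating a black box \cite{NRS07,LRSS25,BLMS26,AAS26}, though its proof is self-contained. The word teacher comes from \cite{PAE17}. Retiring a record once it has had too much influence appears in \cite{KMS21,FZ21}, and the dyadic tests follow \cite{DNPR10}. Turning a refutation algorithm into a learner is due to Vadhan \cite{Vad17} and to Kothari and Livni \cite{KL18}. Their hybrid argument loses a polynomial factor in the sample size. We avoid this loss by modifying a sample position by position, in the spirit of \cite{EMM20}. Private multiplicative weights is due to Hardt and Rothblum \cite{HR10}.

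\subsection{Technical lemmas}
We use basic composition, group privacy, and the Laplace and exponential mechanisms \cite{DR14}. We also use amplification by subsampling: if each record is kept independently with a probability at most $p$ that depends only on that record, then running a $(1,\delta)$-DP algorithm on the sample is $(2p,\delta)$-DP. The following lemma is standard as well.

\begin{lemma}\label{lem:gauss}
Suppose one process draws $y_u=\mu_u(y_{<u})+\mathcal N(0,\sigma^2)$ for $u=1,2,\dots$, and another does the same with functions $\mu'_u$. If $\sum_u(\mu_u-\mu_u')^2\le2\rho\sigma^2$ along every sequence, then the two processes are $(\rho+2\sqrt{\rho\ln(1/\delta)},\delta)$-close.
\end{lemma}
\begin{proof}
Given the past, an increment of the log-likelihood ratio $\mathcal L$ is $\mathcal N(a^2/2,a^2)$ with $a=|\mu_u-\mu'_u|/\sigma$. Hence $\E e^{\theta\mathcal L}\le e^{\theta(\theta+1)\rho}$ for $\theta>0$. Apply Markov's inequality with $\theta=\sqrt{\ln(1/\delta)/\rho}$, and then exchange the two processes.
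\end{proof}

\section{Missing Proofs of Section~\ref{sec:blocks}}
\begin{proof}[Proof of Theorem~\ref{thm:general} from Theorem~\ref{thm:box}]
Let $f_C:X\to[0,1]$ be the function attached to a solution $C$, and let $C^*$ be optimal for $P$. For minimization, take $\calH=\{f_C/w\}$ and $h^*=f_{C^*}$. For maximization, take $\calH=\{1-f_C\}$ and $h^*=1-wf_{C^*}$. Run Theorem~\ref{thm:box}, with $\kappa\le\alpha$, on an $(\eps/2)$-subsample of $P$. This is $(\eps,\delta)$-DP.

If $|P|<4N/\eps$, every solution meets the bound. Otherwise, by Chernoff and union bounds, with probability $0.99$ the sample has at least $N$ records and preserves the averages of all functions in $\calH\cup\{h^*\}$ up to $\gamma$. Then $h(P)\le h^*(P)+3\gamma$ with probability $0.98$. Choose $\gamma$ small enough in terms of $\alpha$ and $w$.
\end{proof}

In Theorem~\ref{thm:main} we may assume $k,\sqrt d,1/\eps\le n$, since otherwise the origin is a good enough center. It also suffices to achieve $(O(\eps),O(\delta))$-DP and ratio $(1+O(\alpha))w$ for all small $\alpha$, where the constant in $O(\alpha)$ depends only on $z$ and $w$. We use three published results, for fixed $z\ge1$. The cost of a partition is the sum of the optimal $(1,z)$-clustering costs of its parts.
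\begin{itemize}
\item[(F1)] A suitably scaled Gaussian map into dimension $O_{z,\alpha}(\log2k)$ preserves, with probability $0.99$, the cost of every partition of $P$ into $k$ parts up to a factor $1\pm\alpha$ \cite[Theorem 1.3]{MMR19}.
\item[(F2)] A sum of at most $n$ convex $O(1)$-Lipschitz losses on the unit ball of $\R^d$, one per record, can be minimized by a polynomial-time $(\eps,\delta)$-DP algorithm with expected additive error $\tO(\sqrt d/\eps)$ \cite{BST14}.
\item[(F3)] A polynomial-time $(\eps,\delta)$-DP algorithm finds, with probability $0.99$, a set of $k$ centers in the unit ball of cost $O_z(\opt)+\tO(k\sqrt d/\eps)$ \cite[Section 5.1]{DHS24}; see also \cite{CNX21} for $z=2$. (The probability $0.99$ is obtained by repetition and the exponential mechanism.)
\end{itemize}

\begin{proof}[Proof of Lemma~\ref{lem:dim}]
Apply (F1). With probability $0.99$, all images have norm at most some $\varrho=O(\sqrt{\log 2n})$. Project each image onto the ball of radius $\varrho$, rescale, and run the low-dimensional algorithm. Its centers induce a partition of $P$ of cost at most $(1+O(\alpha))w\cdot\opt+\tO(k^{1+\alpha}/\eps)$.

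Apply (F2) to each part, with losses $c\mapsto\|p-c\|^z$. Given the centers, a record affects only one part, so this step is $(\eps,\delta)$-DP. By Markov's inequality it adds $\tO(k\sqrt d/\eps)$ to the cost with probability $0.99$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rings}]
\textbf{Rings.} Let $B$ be given by (F3), and let $C^*$ be an optimal solution in the unit ball. A \emph{ring} is a pair $g=(b_g,\rho_g)$ with $b_g\in B$ and $\rho_g\in\{2,1,\frac12,\dots,2^{-\lceil\log_2n\rceil}\}$. Assign each point to its nearest center in $B$ and to the smallest radius that is at least its distance to that center. Let $n_g$ be the number of points in ring $g$, and $W=\sum_gn_g\rho_g^z$. Then
\begin{equation}\label{eq:W}
\cost(P,B)\le W\le2^z\cost(P,B)+1=O(\opt)+\tO(k/\eps).
\end{equation}
Let $X_g$ be the set of points of the grid $b_g+(\alpha\rho_g/\sqrt d)\mathbb Z^d$ within distance $\rho_g$ of $b_g$. Let $X$ be the disjoint union of the $X_g$. A volume bound gives $|X_g|=O(1/\alpha)^d$, so $M=\tO(k^{O(1)})$. The set $X$ lies in the ball of radius $3$, and we only consider centers in that ball.

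Round each point of ring $g$ to $X_g$, moving every coordinate towards $b_g$. Call the result $\tilde P$. A point moves by at most $\alpha\rho_g$, and $(a+\alpha b)^z\le(1+\alpha)^{z-1}(a^z+\alpha b^z)$ by convexity. So for every $C$,
\begin{equation}\label{eq:round}
\cost(\tilde P,C)=(1\pm O(\alpha))\cost(P,C)\pm O(\alpha)W.
\end{equation}

Release the counts with Laplace noise, clipped to $[0,n]$, and call them $\hat n_g$. With probability $0.99$ we have $\sum_g|\hat n_g-n_g|=\tO(k/\eps)$. Let $\hat W=\sum_g\hat n_g\rho_g^z$ and $\Upsilon=(2/\alpha)^z$. If $\hat W\le k^{1+\alpha}\polylog(n/\delta)/\eps$, for a large enough polylogarithm, we output $B$, which is good enough by \eqref{eq:W}. Otherwise, every $\tO(k/\eps)$ term below is at most $\alpha\hat W/\Upsilon$.

\textbf{Bounded losses.} For $x\in X_g$, put
\[
\Delta_C(x)=\frac{\dist(x,C)^z-\dist(b_g,C)^z}{\rho_g^z}\quad\text{if }\dist(b_g,C)\le\rho_g/\alpha,
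\]
and $\Delta_C(x)=0$ otherwise. In both cases $|\Delta_C(x)|\le\Upsilon$ and $\dist(b_g,C)^z+\rho_g^z\Delta_C(x)=(1\pm O(\alpha))\dist(x,C)^z$. Define
\[
f_C(x)=\frac1{\hat W}\sum_{g'}\hat n_{g'}\dist(b_{g'},C)^z+\Delta_C(x).
\]
Call a distribution $Q$ on $X$ \emph{balanced} if it gives each $X_g$ mass $\nu_g=\hat n_g\rho_g^z/\hat W$. Let $I_Q$ be the instance that gives $x\in X_g$ weight $\hat WQ(x)/\rho_g^z$. If $Q$ is balanced, ring $g$ has total weight $\hat n_g$ in $I_Q$, and hence
\begin{equation}\label{eq:bal}
\hat Wf_C(Q)=(1\pm O(\alpha))\cost(I_Q,C).
\end{equation}
Let $\mu$ be the distribution that gives mass $\rho_g^z/W$ to each point of $\tilde P$ in ring $g$. The same computation, with $n_g$ and $W$ in place of $\hat n_g$ and $\hat W$, gives
\begin{equation}\label{eq:mu}
\hat Wf_C(\mu)=(1\pm O(\alpha))\cost(\tilde P,C)\pm O(\alpha)\hat W,\qquad \sum_g|\mu(X_g)-\nu_g|=O(\alpha/\Upsilon).
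\end{equation}

\textbf{The solver.} Identify a sequence $\mathbf x$ with its empirical distribution, and let $\Pi=\sum_g|\mathbf x(X_g)-\nu_g|$. Rescale $\mathbf x$ inside each ring, putting the mass on $b_g$ if the ring is empty. This gives a balanced $Q$ with $\|Q-\mathbf x\|_1=\Pi$.

Run the $w$-approximation on $I_Q$, after rounding the weights to multiples of $1/M$ and duplicating points. Project the centers onto the ball of radius $3$, and round them towards the origin on the grid of side $1/(n\sqrt d)$. These roundings change costs by $\tO(k)$. Let $C$ be the result, or $B$ if $f_B(Q)$ is smaller. By \eqref{eq:bal}, with probability $1/2$,
\[
f_C(Q)\le w'f_{C^*}(Q)+\alpha',
\]
for fixed numbers $w'=(1+O(\alpha))w\le2w$ and $\alpha'=O(\alpha)$.

Let $\sigma$ be the function equal to $\operatorname{sign}(\mathbf x(X_g)-\nu_g)$ on $X_g$, minus its mean under $Q$. Then $\sigma(\mathbf x)=\Pi$ and $|\sigma|\le2$. The solver returns
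\[
h=f_C-3w\Upsilon\sigma,
\]
labelled by $C$. Passing from $Q$ to $\mathbf x$ changes the average of $f_C$ or $f_{C^*}$ by at most $\Upsilon\Pi$, and $1+w'\le3w$. Therefore $h(\mathbf x)\le h^*(\mathbf x)$ for the fixed function $h^*=w'f_{C^*}+\alpha'$.

These functions are bounded. Since $f_C(Q)\le f_B(Q)\le1$, we always have $|f_C|\le1+2\Upsilon$. Since $\sum_gn_g\dist(b_g,C^*)^z\le2^{z-1}(\cost(P,B)+\opt)\le2^zW$, we have $|h^*|=O(\Upsilon)$. So a fixed increasing affine map sends all of them into $[0,1]$. Each $h$ is determined by $C$ and a sign pattern, which gives $D=\tO(k)$.

\textbf{Conclusion.} Keep each point of $\tilde P$ in ring $g$ with probability $\eps(\rho_g/2)^z\le\eps$. Run Theorem~\ref{thm:box} on the sample, with $\gamma=\alpha/\Upsilon$ and with $\kappa$ small enough that $N=\tO(k^{1+\alpha})$. Given $B$ and the $\hat n_g$, the solver does not depend on the data, so this step is $(2\eps,\delta)$-DP.

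The expected sample size is $\eps W/2^z\ge2N$. By Chernoff and union bounds, with probability $0.99$ the sample has at least $N$ points, and the sample averages of all the rescaled functions are within $\gamma$ of their averages under $\mu$. The output $h=f_C-3w\Upsilon\sigma$ then satisfies $h(\mu)\le h^*(\mu)+O(\alpha)$ with probability $0.99$.

By \eqref{eq:mu}, $\Upsilon|\sigma(\mu)|=O(\alpha)$, and so $f_C(\mu)\le w'f_{C^*}(\mu)+O(\alpha)$. Now \eqref{eq:mu} and \eqref{eq:round} give $\cost(P,C)\le(1+O(\alpha))w\cdot\opt+O(\alpha)W$, and \eqref{eq:W} finishes the proof.
\end{proof}

\section{Missing Proofs of Section~\ref{sec:agg}}\label{app:agg}
Let $\delta_0=\delta/100$, let $L$ be the least power of two with $L\ge4q/\lambda^2$, and let $\Lambda=16(1+\log_2L)$. The algorithm draws at most $T_0=2L(n+1)^s+|\Omega|$ Gaussians. Set
\begin{gather*}
\sigma^2=\frac1{32\ln(2T_0/\delta_0)},\qquad \nu=\frac{\sigma^2\eps^2}{32\ln(1/\delta_0)},\qquad \Xi^2=\frac{2^{s+4}\Lambda^3}{\nu},\qquad \tau_j=\Xi^{2^s-2^j},\\
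g=s2^s\Lambda\tau_1,\qquad R=\max\{L^{1/s},\ 2^{s+8}\Lambda g^3/\nu\},\qquad r=\lceil2\lambda^{-2}\ln(2|\Omega|/\delta_0)\rceil,\qquad \pi=pp'.
\end{gather*}
The thresholds satisfy $\tau_j\ge\tau_s=1$ and $\tau_{j+1}/\tau_j^2=\Xi^{-2}/\tau_1$. As $s$ and $\lambda$ are constants, there is $\Gamma$ of the stated size with $\Gamma\ge300rg$, $\Gamma q\ge s2^sL$ and $\pi\ge q^{-3/s}/\Gamma$. With probability $1-\delta_0$, every Gaussian noise has absolute value at most $1/4$.

\textbf{Implementation.} We call the noiseless quantities in lines 3 and 6 of \Agg{} the \emph{exact means}. The algorithm estimates them by sampling, up to an additive $\frac14\sqrt{\nu/T_0}$. For this it suffices to estimate $\ell_t(J)$ and $\E\phi(\cl_t(A))$ to inverse polynomial accuracy, which it does by drawing $A$ and running the teacher on subsamples.

All coins for these estimates are drawn in advance. There are at most $2^{(n+1)^s}$ possible families $\calJ_t$. By Hoeffding's inequality, polynomially many runs make the estimates accurate for all of them at once, with probability $1-\delta_0$. We then say that the coins are \emph{accurate}.

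\subsection{Bounding the loads}
Write $\Theta(A)=(\Theta_J(A))_{|J|\le s}$, including $J=\emptyset$, and let $I_j(A)=\sum_{J\ni j,|J|\le s}\|\Theta_J(A)\|^2$. Thus $\E I_j(\cl_t(A))=\ell_t(\{j\})$. We abbreviate $A\setminus\{j\}$ and $J\cup\{j\}$ to $A-j$ and $J+j$.

\begin{lemma}\label{lem:fourier}
For all $A\subseteq P$ and $j\in P$, we have $\|\Theta(A)\|^2\le1$ and
\begin{align}
\sum_{J\not\ni j,\,|J|\le s}\|\Theta_J(A)-\Theta_J(A-j)\|^2&\le I_j(A)/R+R^{-s-2},\label{eq:small}\\
\|\Theta(A)-\Theta(A-j)\|^2&\le2I_j(A)+R^{-s-2}.\label{eq:big}
\end{align}
\end{lemma}
\begin{proof}
For $S\subseteq A$, let $F(S)$ be $q^{-1/2}$ times the expected vote on $S$, so that $\|F(S)\|\le1$. Let $D_jF(S)=F(S+j)-F(S-j)$ and $D_J=\prod_{j\in J}D_j$. For a $p'$-subsample $S$ of $A$ and $J\subseteq A$, we have $\partial_J\phi(A)=p'^{|J|}\,\E D_JF(S)$. The $p'$-biased Fourier coefficient of $F$ at $J$ is $(p'(1-p'))^{|J|/2}\,\E D_JF(S)$. Since $(1-p')/p'=R^2$, Parseval's identity gives
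\[
\sum_JR^{2|J|}\|\partial_J\phi(A)\|^2\le1.
\]
This implies the first claim. For $j\notin J$, we have $\Theta_J(A)-\Theta_J(A-j)=R^{|J|/2}\partial_{J+j}\phi(A)$. The terms with $|J|<s$ contribute $I_j(A)/R$ to \eqref{eq:small}, and those with $|J|=s$ contribute at most $R^sR^{-2(s+1)}$. Finally, $\Theta_J(A-j)=0$ when $j\in J$, which gives \eqref{eq:big}.
\end{proof}

For the next three lemmas, fix a step $t\le L$ of an execution on $P$. \emph{Assume that every value drawn before step $t$ is within $1$ of its exact mean}, and write $\ell(J)=\ell_{[1,t]}(J)$.

\begin{lemma}\label{lem:load}
Every tuple satisfies $\ell(J)\le\Lambda\tau_{|J|}$, and every record $i$ satisfies $\sum_{J\ni i}\ell(J)\le2^s\Lambda\tau_1$. The tuples of $\calJ_t$ that contain $i$ cover at most $g$ records. All the tuples of $\calJ_t$ cover at most $s2^sL$ records.
\end{lemma}
\begin{proof}
A forbidden tuple is never contained in a cleaned set, so it receives no more load. Let $t'\le t$ be the last step with $J\notin\calJ_{t'}$. Every dyadic interval $W$ ending before $t'$ has $y_{W,J}<3$, and hence $\ell_W(J)\le15\tau_{|J|}$. The interval $[1,t'-1]$ is a union of at most $\log_2L$ of them, and $\ell_{t'}(J)\le1$. This proves the first claim.

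A set of size at most $s$ has at most $2^s$ subsets. Therefore $\sum_{J\ni i}\ell(J)\le2^s\ell(\{i\})$ and $\sum_J\ell(J)\le2^sL$. A tuple of $\calJ_t$ had some $y_{W,J}\ge3$, so its load is at least $3$. The remaining claims follow.
\end{proof}

\subsection{Removing one record}
Fix $i\in P$. Compare the execution on $P$ with an execution on $P'=P-i$ that has drawn the same values $y_{W,J}$ for all $J\subseteq P'$ before step $t$. At each step $t'\le t$, the second execution forbids exactly the tuples of $\calJ_{t'}$ that avoid $i$. Its cleaned subsample is thus distributed as $\cl_{t'}(A-i)$.

\begin{lemma}\label{lem:couple}
For all $A$ and $t'\le t$, the sets $\cl_{t'}(A)$ and $\cl_{t'}(A-i)$ differ in at most $g$ records. Moreover,
\[
\mathcal E:=\sum_{t'\le t}\ \sum_{J\not\ni i,\,|J|\le s}\E\|\Theta_J(\cl_{t'}(A))-\Theta_J(\cl_{t'}(A-i))\|^2\ \le\ 7g^3/R.
\]
\end{lemma}
\begin{proof}
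Let $Z$ be the set of records other than $i$ that share a tuple of $\calJ_t$ with $i$, so $|Z|\le g-1$. Write $\cl=\cl_{t'}$. The definition of cleaning gives
\begin{equation}\label{eq:clean}
I\subseteq\cl(B)\quad\Longrightarrow\quad\cl(B\setminus I)=\cl(B)\setminus I.
\end{equation}
If $i\notin A$, the two sets agree. If $i\in\cl(A)$, then $\cl(A-i)=\cl(A)-i$. By \eqref{eq:small} and $R^s\ge L$, this case contributes at most $\Lambda\tau_1/R+LR^{-s-2}\le g/R$ to $\mathcal E$.

In the remaining case, $i\in A\setminus\cl(A)$. Put $B=A-i$. Then $\cl(A)$ is obtained from $\cl(B)$ by removing some elements of $Z$, which completes the proof of the first claim. Remove them one at a time. By \eqref{eq:clean} and Cauchy--Schwarz,
\[
\|\Theta(\cl(A))-\Theta(\cl(B))\|^2\le g\sum_{I\subseteq Z\cap B}\Phi(B\setminus I),\quad\text{where }\Phi(B)=\sum_{j\in Z}\|\Theta(\cl(B))-\Theta(\cl(B)-j)\|^2.
\]
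The event $i\in A$ has probability $p$ and is independent of $B$. For each $I\subseteq Z$,
\[
\E\big[\mathbf 1_{I\subseteq B}\,\Phi(B\setminus I)\big]\le\Big(\frac p{1-p}\Big)^{|I|}\E\Phi(B),
\]
and these factors sum to $(1-p)^{-|Z|}$. Also $\E\Phi(B)\le\E\Phi(A)/(1-p)$, and $(1-p)^{-g}\le2$. So at step $t'$ this case contributes at most $2pg\,\E\Phi(A)$. By \eqref{eq:big}, $\E\Phi(A)\le\sum_{j\in Z}(2\ell_{t'}(\{j\})+R^{-s-2})$. Summing over $t'$ and using Lemma~\ref{lem:load} gives at most $2pg^2(2\Lambda\tau_1+1)\le6g^3/R$.
\end{proof}

\begin{lemma}\label{lem:sens}
Consider the values $y_{W,J}$ with $J\subseteq P'$ and $W\subseteq[1,t]$, and also the coordinates of $y$ if $t=L$. The squared differences between their exact means in the two executions sum to at most $\nu/4$.
\end{lemma}
\begin{proof}
Write $\ell_W(J)=a^2+\ell_W(J+i)$, where $a^2$ collects the terms with $i\notin J'$, and where $\ell_W(J+i)=0$ if $|J|=s$. Let $a'^2$ be the load of $J$ over $W$ in the execution on $P'$. Since $\tau_{|J|}\ge1$, the two exact means of $y_{W,J}$ differ by at most
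\[
\ell_W(J+i)/\tau_{|J|}+|a-a'|.
\]
Each step lies in at most $\Lambda$ dyadic intervals. By Lemma~\ref{lem:load},
\[
\sum_{W,J}\frac{\ell_W(J+i)^2}{\tau_{|J|}^2}\le\sum_{|J|<s}\frac{\Lambda^2\tau_{|J|+1}}{\tau_{|J|}^2}\,\ell(J+i)=\frac{\Lambda^2}{\Xi^2\tau_1}\sum_{|J|<s}\ell(J+i)\le\frac{2^s\Lambda^3}{\Xi^2}=\frac\nu{16}.
\]
The numbers $a$ and $a'$ are $L^2$ norms of two vectors with the same index set. The triangle inequality gives
\[
(a-a')^2\le\sum_{t'\in W}\ \sum_{J'\supseteq J,\ i\notin J',\ |J'|\le s}\E\|\Theta_{J'}(\cl_{t'}(A))-\Theta_{J'}(\cl_{t'}(A-i))\|^2,
\]
and so $\sum_{W,J}(a-a')^2\le2^s\Lambda\mathcal E$. Since $\Theta_\emptyset=\phi$, Cauchy--Schwarz bounds the contribution of $y$ by $\mathcal E$. The total is at most $\nu/8+(2^{s+1}\Lambda+1)\cdot7g^3/R\le\nu/4$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:agg}}
\textbf{Accuracy.} Suppose that the coins are accurate and all noises are at most $1/4$. Every value is then within $1$ of its exact mean. By Lemma~\ref{lem:load}, a juror's input misses at most $s2^sL$ records of the $\pi$-subsample $A\cap A'$.

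Given the forbidden tuples, the expected vote of a juror is $\sqrt{q/L}$ times the exact mean of $y$. So $v$ is within $\sqrt{q/L}\le\lambda/2$ of it in each coordinate. By Hoeffding's inequality, so is the average vote of the jury, with probability $1-\delta_0$.

\textbf{Privacy.} Let $P'=P-i$. Fix accurate coins in both executions. In the execution on $P$, also fix the noises of the tuples that contain $i$, each at most $1/4$ in absolute value. These choices exclude events of total probability at most $3\delta_0$.

Let $y_1,y_2,\dots$ list the values $y_{W,J}$ with $J\subseteq P'$ in chronological order, followed by the coordinates of $y$. We show that even this whole sequence can be released. In each execution, $y_u$ is a Gaussian around an estimated mean, $\mu_u$ on $P$ and $\mu'_u$ on $P'$, which is a deterministic function of $y_{<u}$.

Call a prefix \emph{regular} if $|y_u-\mu_u|\le1/2$ for each of its entries. If $y_{<u}$ is regular, then Lemma~\ref{lem:sens} applies at the step of $y_u$ (step $L$ for a coordinate of $y$). Adding the estimation errors of both executions, we get
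\[
\sum_{u'\le u}(\mu_{u'}-\mu'_{u'})^2\le\Big(\frac{\sqrt\nu}2+2\cdot\frac{\sqrt\nu}4\Big)^2=\nu\le\frac1{16}.
\]
In particular $|\mu_u-\mu_u'|\le1/4$. By induction, the execution on $P'$ produces a regular sequence whenever all its noises are at most $1/4$.

Modify the execution on $P'$ so that it imitates the one on $P$, jury included, as soon as its prefix stops being regular. This changes its distribution by at most $\delta_0$ in total variation. Now the squared differences sum to at most $\nu$ along every sequence. By Lemma~\ref{lem:gauss}, the two sequences are $(\eps/2,\delta_0)$-close.

Given a complete regular sequence, Lemma~\ref{lem:couple} couples the inputs of each juror so that they differ in at most $g$ records. By group privacy, composition and $\Gamma\ge300rg$, the public outputs of the two juries are $(\eps/2,\delta_0)$-close. Composing the two bounds and restoring the excluded events gives $(\eps,\delta)$-DP. \qed

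\section{Missing Proof of Section~\ref{sec:refute}}
\begin{proof}[Proof of Lemma~\ref{lem:refute}]
Let $m=\lceil\gamma^{-2}(D+\ln M)\rceil$ and $b=\lceil2\gamma^{-2}\ln M\rceil$. We will use the following consequence of Markov's inequality twice. Among $b$ independent copies of a $[0,1]$-valued variable, the smallest is at most the mean plus $\gamma$, except with probability $(1-\gamma/2)^b\le M^{-2}$. Symmetrically, the largest is at least the mean minus $\gamma$.

\textbf{Setup.} Fix $\lceil(m+2)\log_2M\rceil$ random seeds for the solver. For $\mathbf x\in X^m$, let $h_{\mathbf x}$ be the output with the smallest average on $\mathbf x$ among these seeds, and let $G(\mathbf x)=h_{\mathbf x}(\mathbf x)$. With probability $1-M^{-2}$,
\begin{equation}\label{eq:G}
G(\mathbf x)\le h^*(\mathbf x)\qquad\text{for all }\mathbf x\in X^m.
\end{equation}
A \emph{table} is an array $E=(e_{j,a})\in X^{m\times b}$. For $0\le j\le m$, define
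\[
V_j(x_1,\dots,x_j)=\E\,G(x_1,\dots,x_j,e_{j+1,a_{j+1}},\dots,e_{m,a_m}),
\]
where $(a_1,\dots,a_m)$ is uniform in $[b]^m$. Then $V_m=G$ and
\begin{equation}\label{eq:mart}
V_{j-1}(x_{<j})=\frac1b\sum_{a=1}^bV_j(x_{<j},e_{j,a}).
\end{equation}
The setup also fixes a polynomially long list of random vectors in $[b]^m$. Let $\tilde V_j$ be defined like $V_j$, but averaging over this list. By Hoeffding's inequality and a union bound, with probability $1-M^{-2}$ we have $|\tilde V_j-V_j|\le\gamma/(2m)$ for all tables, all $j$ and all arguments.

For a table $E$ and $\mathbf x,\mathbf y\in X^m$, let
\[
g_j(\cdot)=\tilde V_j(x_{<j},\cdot),\qquad u_j(\cdot)=\mathbf 1[g_j(\cdot)\ge g_j(y_j)],\qquad u=\frac1m\sum_{j=1}^mu_j.
\]
Let $\calU$ be the class of all such $u$. It has at most $M^{mb+2m}=e^{\tO(D)}$ elements.

\textbf{The procedure \Propose.} Fill $E$ with independent samples from $Q$, and let $e_j$ denote its $j$-th row. Draw $b$ independent sequences, each taking one uniform entry from every row. Let $\mathbf x^0$ be the one with the smallest $G$, and return $h=h_{\mathbf x^0}$ and $E$.

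Except with probability $M^{-2}$, we have $G(\mathbf x^0)\le V_0+\gamma$. Each of the $b$ sequences is distributed as $Q^m$. So, except with probability $bM^{-2}$, each of them preserves the averages under $Q$ of all functions in $\calH$ up to $\gamma$. Hence
\begin{equation}\label{eq:V0}
V_0\ge h(Q)-2\gamma.
\end{equation}
For fixed $\mathbf x$ and $\mathbf y$, the function $u_j$ depends only on the rows after the $j$-th. Reveal the rows from last to first. The differences $u_j(e_{j,a})-u_j(Q)$ are then martingale increments, each in an interval of length $1$. By the Azuma--Hoeffding inequality, their average exceeds $\gamma$ with probability at most $e^{-2\gamma^2mb}\le M^{-4m}$. So, except with probability $M^{-2}$,
\begin{equation}\label{eq:gen}
u(Q)\ge\frac1m\sum_{j=1}^mu_j(e_j)-\gamma\qquad\text{for all }\mathbf x,\mathbf y\in X^m.
\end{equation}
These failure probabilities sum to at most $1/M$.

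\textbf{The procedure \Refute.} If $S$ is empty, return any element of $\calU$. Otherwise, a \emph{trial} does the following for $j=1,\dots,m$.
\begin{enumerate}
\item Choose $y_j\in X$ to maximize $\Delta_j=u_j(e_j)-u_j(S)$. A minimizer of $g_j$ gives the value $0$, so $\Delta_j\in[0,1]$.
\item Take the uniform distribution on $S$, and move the mass $\Delta_j$ with the lowest values of $g_j$ to a maximizer of $g_j$ on $X$. Draw $x_j$ from the result.
\end{enumerate}
Let $\bar\Delta=\frac1m\sum_j\Delta_j$. The procedure makes $b$ trials, and returns the function $u$ of the trial with the largest $\bar\Delta$.

Fix $E$ and condition on $x_{<j}$. For every $\theta\in g_j(X)$, the choice of $y_j$ gives
\[
\Pr[g_j(x_j)\ge\theta]=\min\Big\{1,\ \Pr_{x\sim S}[g_j(x)\ge\theta]+\Delta_j\Big\}\ \ge\ \Pr_{x\sim e_j}[g_j(x)\ge\theta].
\]
Thus $\E g_j(x_j)\ge g_j(e_j)$, and \eqref{eq:mart} gives $\E V_j(x_{\le j})\ge V_{j-1}(x_{<j})-\gamma/m$. Only mass $\Delta_j$ was moved, so $\E h^*(x_j)\le h^*(S)+\Delta_j$. Summing both bounds over $j$ and using \eqref{eq:G},
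\[
V_0-\gamma\ \le\ \E G(\mathbf x)\ \le\ \E h^*(\mathbf x)\ \le\ h^*(S)+\E\bar\Delta.
\]
Except with probability $M^{-2}$, the best trial therefore has $\bar\Delta\ge V_0-h^*(S)-2\gamma$. By \eqref{eq:gen}, $u(Q)-u(S)\ge\bar\Delta-\gamma$. Together with \eqref{eq:V0}, this is \eqref{eq:refute}.
\end{proof}

\section{Missing Proofs of Section~\ref{sec:rec}}\label{app:rec}
The setup of Lemma~\ref{lem:refute} is run once and shared by all calls.

\subsection{Privacy and running time}
Let $(\eps_c,\delta_c)=(1/2,\delta/M)$. Each of the $T+1$ calls to \Agg{} in $\Level_t$ uses parameters $(\eps_t,\delta_t)/(T+1)$. Let $\Gamma_t$ be the resulting value of $\Gamma$, and put $(\eps_{t-1},\delta_{t-1})=(\eps_t,\delta_t)/((T+1)\Gamma_t)$. Since $c$ is a constant, all $1/\eps_t$ and $\Gamma_t$ are $\tO(1)$.

We claim that $\Level_t$ is $(\eps_t,\delta_t)$-private. This is clear for $t=0$. For $t\ge1$, the teacher of line 2 is private enough by induction, and the teacher of line 6 has no public output. Both have votes of squared norm at most $q$. The pool $Y$, the distributions $Q^j$ and the pairs $(h_j,E_j)$ are computed from $v,v_1,\dots,v_{j-1}$ without access to the data. The claim follows from Theorem~\ref{thm:agg} and composition.

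Each level makes polynomially many calls to the level below, so the total time is polynomial. The final list has $\tO(1)$ candidates.

\subsection{The progress of one level}
Fix a benchmark $h^*$ and a dataset $P$ with $|P|\ge DM^\kappa$, and assume that the setup succeeded. Call $h$ \emph{good} if $h(P)\le h^*(P)+11\gamma$. Let $\pi$ be the smallest of the subsampling rates of the $c$ levels. Say that a dataset $S$ is \emph{fit for level $t$} if
\[
|S|\ge(\pi/4)^{c-t}|P|\qquad\text{and}\qquad|\psi(S)-\psi(P)|\le\gamma\,\frac{c-t}c\quad\text{for all }\psi\in\calU\cup\{h^*\}.
\]

\begin{lemma}\label{lem:fit}
Suppose $S$ is fit for level $t\ge1$. In each call to \Agg{} made by $\Level_t(S)$, the inputs of all jurors are fit for level $t-1$ with probability $1-\tO(1/M)$.
\end{lemma}
\begin{proof}
We have $q=O(DM^{4\kappa_0})$, and so $q\le M^2$. Hence $(4/\pi)^c=\tO(q^{3c/s})=\tO(M^{\kappa_0})$. It follows that $\pi|S|\ge qM^{\kappa_0/2}$.

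Since $\ln|\calU|=\tO(D)$, Chernoff and union bounds show that, with probability $1-1/M$, a juror's subsample has at least $\pi|S|/2$ records and preserves all the averages up to $\gamma/(2c)$. The at most $\Gamma_tq$ deleted records form a fraction at most $\gamma/(2c)$ of it, and removing them changes each average by at most that fraction.
\end{proof}

\begin{lemma}\label{lem:progress}
Suppose $S$ is fit for level $t$. With probability $1-\tO(1/M)$, either the public output of $\Level_t(S)$ contains a good candidate, or its secret output $Q$ satisfies $\Psi(Q)\le(1-t\gamma\kappa_0/2)\ln M$.
\end{lemma}
\begin{proof}
The case $t=0$ is immediate. Let $t\ge1$, and use the notation of Algorithm~\ref{alg:level}. Put
\[
\psi_j=(\bar u_j-h_j)-(\bar u_j-h_j)(P),\qquad H=\gamma\sum_{j=1}^T\psi_j,\qquad Z=\sum_{x\in X}\bar Q(x)e^{-H(x)}.
\]
Then $H(P)=0$ and $e^{-H}\le K^2$. The secret output is $Q=\bar Qe^{-H}/Z$, and therefore
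\begin{equation}\label{eq:psi}
\Psi(Q)=\Psi(\bar Q)+\ln Z.
\end{equation}

\textbf{Two properties of $\xi$.} Let $\calQ_0$ contain only the uniform distribution. Let $\calQ_t$ be the set of distributions that line 9 can form from $r$ elements of $\calQ_{t-1}$, $rT$ elements of $\calU$ and $T$ elements of $\calH$. By induction, $\ln|\calQ_t|=\tO(D)$. In the same way, the pair $(\bar Q,H)$ ranges over a family of size $e^{\tO(D)}$ that does not depend on $\xi$.

For a fixed $Q'\in\calQ_{t-1}$, the size $|Y(Q')|$ has mean $q_0$, and exceeds $2q_0$ with probability at most $e^{-q_0/3}$. For a fixed pair $(\bar Q,H)$, the sum $\sum_{\omega\in Y(\bar Q)}e^{-H(\omega)}$ has mean $q_0Z$ and independent terms in $[0,K^2]$. If $Z\ge1/K$, it is less than $q_0Z/2$ with probability at most $e^{-q_0/(8K^3)}\le e^{-DK/8}$. By \eqref{eq:pad}, these probabilities are small enough for a union bound. So, with probability $1-1/M$, all $Q'\in\calQ_{t-1}$ and all pairs $(\bar Q,H)$ satisfy
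\begin{equation}\label{eq:xi}
|Y(Q')|\le2q_0,\qquad Z\le\max\Big\{\frac1K,\ \frac2{q_0}\sum_{\omega\in Y(\bar Q)}e^{-H(\omega)}\Big\}.
\end{equation}

We assume \eqref{eq:xi}. For the $T+1$ calls to \Agg, we assume the conclusions of Theorem~\ref{thm:agg}(2) and Lemma~\ref{lem:fit}. We assume the induction hypothesis for the jurors of line 2, and \eqref{eq:refute} for the jurors of line 6. These are $\tO(1)$ events, so they all hold with probability $1-\tO(1/M)$. Nothing is required of the runs that \Agg{} uses for its estimates. Finally, we assume that no candidate in the public output is good.

\textbf{The pool contains $Y(\bar Q)$.} At least $3\lambda r$ jurors vote for each element of $Y(\bar Q)$, so $v\ge2\lambda$ there. Conversely, a coordinate with $v\ge2\lambda$ has average vote at least $\lambda$. There are at most $2q_0/\lambda\le q$ such coordinates. Hence $Y(\bar Q)\subseteq Y$.

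\textbf{Aggregation costs little.} The number $\ln(1/\bar Q(x))$ is the $\lceil3\lambda r\rceil$-th smallest of the nonnegative numbers $\ln(1/Q_a(x))$. It is therefore at most $(1-3\lambda)^{-1}\le1+6\lambda$ times their average. No juror found a good candidate, so the induction hypothesis gives
\begin{equation}\label{eq:bar}
\Psi(\bar Q)\le\Big(1-\frac{(t-1)\gamma\kappa_0}2\Big)\ln M+\frac{\gamma\kappa_0}4\ln M.
\end{equation}

\textbf{Multiplicative weights gains more.} The input of each juror in line 6 preserves the averages of $u$ and $h^*$ up to $\gamma$. Averaging \eqref{eq:refute} over the jury, we get
\[
\psi_j(Q^j)\ge h_j(P)-h^*(P)-7\gamma\ge4\gamma.
\]
On $Y$, let $\tilde\psi_j=\psi_j+v_j-\bar u_j$. This function is within $\lambda\le\gamma$ of $\psi_j$. It differs from $v_j-h_j$ by a constant, so its values lie in an interval of length $2$. By Hoeffding's lemma, $\E_{Q^j}e^{-\gamma\tilde\psi_j}\le e^{-3\gamma^2+\gamma^2/2}$. The distribution $Q^j$ is proportional to $\exp(-\gamma\sum_{i<j}\tilde\psi_i)$, so these factors telescope:
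\[
\sum_{\omega\in Y}e^{-H(\omega)}\le e^{\gamma^2T}\sum_{\omega\in Y}e^{-\gamma\sum_j\tilde\psi_j(\omega)}=e^{\gamma^2T}\,q\prod_{j=1}^T\E_{Q^j}e^{-\gamma\tilde\psi_j}\le qK^{-\gamma}.
\]
Since $Y(\bar Q)\subseteq Y$, \eqref{eq:xi} gives $Z\le(6/\lambda)K^{-\gamma}$. By \eqref{eq:pad}, $\ln Z\le-\frac34\gamma\kappa_0\ln M$. Substituting this and \eqref{eq:bar} into \eqref{eq:psi} completes the induction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:box}}
The dataset $P$ is fit for level $c$. Since $c\gamma\kappa_0/2>1$ and $\Psi\ge0$, the second alternative of Lemma~\ref{lem:progress} is impossible for $t=c$. So, with probability $1-\tO(1/M)$, the list of $\Level_c(P)$ contains a good candidate.

Select from this list by the exponential mechanism, with privacy parameter $1/2$ and score $-\sum_{x\in P}h(x)$. The whole algorithm is $(1,\delta)$-DP. The list has $\tO(1)$ elements, so with probability $1-1/M$ the selection adds only $O(\log M)/|P|\le\gamma$ to $h(P)$. Thus $h(P)\le h^*(P)+12\gamma$ with probability at least $0.99$. Replacing $\gamma$ by $\gamma/12$ proves the theorem. With Lemmas~\ref{lem:dim} and~\ref{lem:rings}, this also proves Theorem~\ref{thm:main}. \qed

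\end{document}
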